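# A short proof that the odd moduli space of rank three bundles in genus two is a degeneracy locus in G(3,9)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Bolognesi, Faenzi and Manivel proved that a general trivector in nine variables defines a Fano eightfold in $G(3,9)$ isomorphic to $\mathrm{SU}_C(3,\mathcal O_C(c))$, where $C$ is a curve of genus two. We give a short proof without computer calculation. It rests on the nine maximal line subbundles of a general rank three bundle. It also identifies the point $c$ and extends the theorem to every stable trivector.

## 1. Introduction

Let $V$ be a complex vector space of dimension 9. We regard $v\in\wedge^3V$ as an alternating trilinear form on $V^*$ and write $\iota_xv=v(x,\cdot,\cdot)$. Projective spaces parametrize lines, and we use the same letter for a point and for a vector spanning it.

For $U\in G(3,V)$, the restriction of $v$ to the six-dimensional space $U^\perp\subset V^*$ is the image of $v$ in $\wedge^3(V/U)$. Put
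$$D(v)=\{U\in G(3,V):\ v|_{U^\perp}\text{ is decomposable}\}.$$
Zero counts as decomposable, and the scheme structure is given by the Plücker quadrics. This is the orbital degeneracy locus $D_{Z_{10}}(v)$ of [BBFM].

**Previous results.** A trivector that is stable under $\mathrm{SL}(V)$, in particular a general one, determines a genus two curve $C$ with a Weierstrass point [GSW, GS, RS]. The main theorem of [BBFM] says that for general $v$ one has $D(v)\cong\mathrm{SU}_C(3,\mathcal O_C(c))$ for some $c\in C$.

To my knowledge, theirs is the only proof in the literature. It passes through the singular moduli space $\mathrm{SU}_C(3)$ and uses:

- the Ortega–Nguyen duality between the Coble cubic and sextic, and the description of the sextic in [BMT];
- the Mustopa–Teixidor classification of lines in $\mathrm{SU}_C(3)$, and Hwang's theorem on tangents to Hecke curves;
- two analyses of relative positions of flags, with 9 and 23 cases;
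- intersection numbers computed with Macaulay2.

**What is new.** We prove the following statement using none of these ingredients, and no result of [BBFM].

**Theorem.** *Let $v\in\wedge^3V$ be general, and let $(C,c)$ be the associated genus two curve with its Weierstrass point. Then*
$$D(v)\cong \mathrm{SU}_C(3,\mathcal O_C(c)).$$
*In particular, $D(v)$ is a smooth connected Fano eightfold. The bundle $E$ corresponds to the net of theta divisors of the Hecke modifications of $E^*(c)$ at $c$. The same holds for every stable $v$.*

Here is the idea. For a general bundle, the net $U$ has nine base points on the Jacobian, and they span $\mathbb P(U^\perp)$. At each of these points $x$, the two-form $\iota_xv$ has rank at most 2 on $U^\perp$, because one member of the net contains a translate of $C$. This forces $v|_{U^\perp}$ to be decomposable.

Sections 2–7 prove the theorem for general $v$. Section 8 is needed only for the extension to all stable $v$. The use of Hecke modifications to embed moduli spaces goes back to Narasimhan and Ramanan [NR], and it also underlies [BBFM]. The number nine is a case of the known count $r^g$ of maximal line subbundles (see [Ox]), which we reprove in this case.

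## 2. Quoted results and notation

The first quoted result is the construction that attaches a curve to $v$. It says nothing about $D(v)$ or about higher rank bundles on the curve.

**(A)** ([GSW, Thm. 5.5, Prop. 5.6] and [GS, Thm. 3.6]; collected in [RS, §3].) *Let $v$ be stable, and put $X=\{x\in\mathbb P(V^*):\operatorname{rank}\iota_xv\le4\}$.*

1. *$X$ is an abelian surface, with no origin chosen, embedded by the complete linear system of an indecomposable $(3,3)$-polarization. Thus its theta divisors are the translates of a smooth genus two curve with Jacobian $X$.*
2. *$X$ is the singular locus of a cubic hypersurface. Hence, as a set, it is an intersection of quadrics.*
3. *The map $x\mapsto C_x=\{y\in X:v(x,y,\cdot)=0\}$ is an isomorphism from $X$ onto the variety of its theta divisors.*

The next three are classical facts about an arbitrary smooth curve $C$ of genus two.

**(B)** (See Ramanan [Ram].) *The moduli space of stable rank 3 bundles with fixed determinant of degree prime to 3 is a smooth connected Fano eightfold with Picard group $\mathbb Z$. It has a universal bundle.*

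**(C)** (Raynaud [Ray, Cor. 1.7.4].) *If $G$ is semistable of rank 3 and degree 3, then $H^0(G\otimes P)=0$ for some $P\in\operatorname{Pic}^0C$.*

**(D)** (Laumon [La, Prop. 3.5].) *A general stable bundle $F$ is very stable: there is no nonzero nilpotent map $F\to F\otimes K_C$.* This property is unchanged by twisting with line bundles, so it also holds for a general bundle of fixed determinant.

We also use Mukai's inversion theorem, stated in Section 4, and the normal forms of trivectors in six variables, stated in Section 5.

From now on $v$ is stable.

**Lemma 1.** *We can identify $X$ with $J=\operatorname{Pic}^0C$, for a genus two curve $C$ with a Weierstrass point $c$, in such a way that*
$$\mathcal O_X(1)=\mathcal O_J(3\Theta),\qquad C_x=\Theta+x,\qquad\text{where }\ \Theta=\{q-c:q\in C\}.$$

*Proof.* Since $\operatorname{Pic}^0X$ is divisible, some theta divisor $\Theta$ satisfies $\mathcal O(3\Theta)=\mathcal O_X(1)$. By (A3), $\Theta=C_0$ for a point $0\in X$, which we take as origin. Then $C_x=\Theta+\phi(x)$ for a morphism $\phi:X\to X$ with $\phi(0)=0$.

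As $v$ is alternating, $x\in C_x$. So the homomorphism $x\mapsto x-\phi(x)$ takes values in the genus two curve $\Theta$, and is therefore zero.

Take $(C,c)=(\Theta,0)$. The relation $y\in C_x$ is symmetric in $x$ and $y$, so $\Theta=-\Theta$. Thus for every $q\in C$ there is $q'$ with $q+q'\sim2c$, and $c$ is a Weierstrass point. ∎

Write $L=\mathcal O_J(3\Theta)$, so that $V=H^0(J,L)$. Let $A_x\subset V$ be the space of sections vanishing on $\Theta+x$. It has dimension 4, because the residual line bundle is algebraically equivalent to $\mathcal O_J(2\Theta)$. Every linear form $v(x,y,\cdot)$, for $y\in V^*$, vanishes on $C_x=\Theta+x$. Hence
$$\iota_xv\in\wedge^2A_x,\qquad\dim A_x=4\qquad(x\in J).\tag{1}$$

Let $P_x$ be the line bundle corresponding to $x\in J$, so that $\Theta=\{x:H^0(P_x(c))\ne0\}$. Let $\mathcal P$ be the Poincaré bundle on $C\times J$, trivialized along $\{c\}\times J$, and let $\pi:C\times J\to J$ be the projection. We omit pullbacks from $C$ in the notation. We work with
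$$M=\mathrm{SU}_C(3,\mathcal O_C(2c)),$$
which is identified with $\mathrm{SU}_C(3,\mathcal O_C(c))$ by $E\mapsto E^*(c)$.

## 3. The morphism $h:M\to G(3,V)$

Let $F\in M$. Since $\chi(F)=-1$, the complex $R\pi_*(F\otimes\mathcal P)$ is represented by a map $d:B_0\to B_1$ of vector bundles of ranks $n$ and $n+1$. Put
$$\widehat F=\operatorname{coker}d=R^1\pi_*(F\otimes\mathcal P),\qquad Z=\{x\in J:H^0(F\otimes P_x)\neq0\}.$$

The assignment $G\mapsto\det R\pi_*(G\otimes\mathcal P)^{-1}$ is a homomorphism from the Grothendieck group of $C$ to $\operatorname{Pic}J$. It sends $\mathcal O_C(c)$ to $\mathcal O_J(\Theta)$, and the skyscraper sheaf $\mathcal O_c$ to $\mathcal O_J$. Comparing ranks and determinants gives $[F]=3[\mathcal O_C(c)]-[\mathcal O_c]$. Hence $\det B_1\otimes(\det B_0)^{-1}\cong L$.

The map $b\mapsto b\wedge(\wedge^nd)$ therefore induces
$$\mu:\widehat F\to L.$$
It is an isomorphism outside $Z$, and it vanishes at the points of $Z$.

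The sequence $0\to F\to F(c)\to F(c)|_c\to0$ gives a coboundary map
$$\delta:F(c)|_c\otimes\mathcal O_J\to\widehat F,$$
with cokernel $R^1\pi_*(F(c)\otimes\mathcal P)$. On global sections, $\mu\delta$ defines a linear map
$$\sigma:F(c)|_c\to V.$$

For $0\neq e\in F(c)|_c$, let $F_e\subset F(c)$ be the preimage of $\mathbb Ce$. These are the Hecke modifications of $F$ at $c$. The exact sequence
$$0\to H^0(F\otimes P_x)\to H^0(F_e\otimes P_x)\to\mathbb Ce\xrightarrow{\ \delta\ }H^1(F\otimes P_x)$$
shows that
$$\sigma(e)(x)=0\iff H^0(F_e\otimes P_x)\neq0.\tag{2}$$
In fact $\sigma(e)$ is the determinant defining the theta divisor of $F_e$.

The bundle $F_e$ has degree 3 and is semistable. Indeed, a subbundle of rank $k$ and degree $>k$ would meet $F$ in a subsheaf of slope at least 1, whereas $F$ is stable of slope $2/3$. By (C) and (2), $\sigma(e)\ne0$. So
$$U_F=\operatorname{im}\sigma\subset V$$
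has dimension 3.

Now apply the same construction to a universal bundle $\mathcal F$ on $C\times M$. By the seesaw principle, the determinant line bundle on $J\times M$ is $L\boxtimes H$ for some line bundle $H$ on $M$. We obtain a map $\mathcal F(c)|_{\{c\}\times M}\to V\otimes H$ that is injective on every fibre. Thus
$$h:M\to G(3,V),\qquad F\mapsto U_F,$$
is a morphism.

## 4. The nine points

**Proposition 2.** *Let $F\in M$ be very stable.*

(a) *The intersection $J\cap\mathbb P(U_F^\perp)$ equals $Z$. It consists of nine points, and they span $\mathbb P(U_F^\perp)$.*

(b) *If $F'\in M$ is very stable and $U_{F'}=U_F$, then $F'\cong F$.*

*Proof.* For a subbundle $S\subset F$, a nonzero map $F/S\to S\otimes K_C$ would give a nonzero nilpotent map $F\to F\otimes K_C$. So Serre duality gives
$$H^1(S^*\otimes F/S)=0.\tag{3}$$

*Step 1: $\delta$ is surjective.* Otherwise $H^1(F(c)\otimes P_x)\ne0$ for some $x$. By Serre duality, $F$ then has a nonzero map to a line bundle of degree 1. The kernel $S$ has rank 2 and degree $s\geq1$. Hence $\chi(S^*\otimes F/S)=2-3s<0$, contradicting (3).

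*Step 2: $Z$ is finite, and $\mu$ identifies $\widehat F$ with $\mathcal I_Z\otimes L$, where $Z$ has its reduced structure.* Let $x\in Z$. By stability, a nonzero map $P_{-x}\to F$ is the inclusion of a subbundle $S$. The bundle $P_x\otimes F/S$ has $\chi=0$, so by (3) it has no cohomology. Therefore, near $x$,
$$R\pi_*(F\otimes\mathcal P)\cong R\pi_*(P_{-x}\otimes\mathcal P).$$

Since $h^0(\mathcal O_C)=1$ and $h^1(\mathcal O_C)=2$, the right side is represented near $x$ by a map $\mathcal O\to\mathcal O^2$ vanishing at $x$. Its derivative at $x$ is the cup product map
$$T_xJ=H^1(\mathcal O_C)\to\operatorname{Hom}\big(H^0(\mathcal O_C),H^1(\mathcal O_C)\big),$$
which is an isomorphism. So its two entries are local coordinates at $x$.

It follows that $x$ is isolated in $Z$. By the Koszul resolution, $\widehat F$ is isomorphic near $x$ to the ideal sheaf of $x$. Since $\mu$ is an isomorphism outside the finite set $Z$, it identifies $\widehat F^{**}$ with $L$, and $\widehat F$ with $\mathcal I_Z\otimes L$.

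Steps 1 and 2 give
$$\widehat F\cong\mathcal I_Z\otimes L=\operatorname{im}(U_F\otimes\mathcal O_J\to L).\tag{4}$$
In particular, $J\cap\mathbb P(U_F^\perp)=Z$. Moreover $d$ is injective, so $R\pi_*(F\otimes\mathcal P)=\widehat F[-1]$.

*Step 3: Fourier inversion.* Let $i:C\to J^\vee$ be the Abel–Jacobi embedding $q\mapsto\mathcal P|_{\{q\}\times J}$ into the dual abelian surface. It sends $c$ to $0$, and $R\pi_*(F\otimes\mathcal P)$ is the Fourier–Mukai transform of $i_*F$. Mukai's theorem [Mu, Thm. 2.2] says that transforming twice gives $(-1)^*[-2]$. So the transform $\Phi$ from $J$ to $J^\vee$ satisfies
$$\Phi(\widehat F)\cong(-1)^*i_*F\,[-1].\tag{5}$$
By (4) and (5), $U_F$ determines $F$. This proves (b).

The derived fibre of $\Phi(\widehat F)$ at $0$ is $R\Gamma(J,\widehat F)$. Near $0$, the sheaf $i_*F$ has the resolution $\mathcal O^3\xrightarrow{t}\mathcal O^3$, where $t$ is a local equation of $i(C)$, and $t(0)=0$. Taking derived fibres in (5) gives
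$$h^0(\widehat F)=h^1(\widehat F)=3,\qquad h^2(\widehat F)=0.$$
Thus $9-\#Z=\chi(\mathcal I_Z\otimes L)=0$. Also $H^0(\mathcal I_Z\otimes L)=U_F$, which says that $Z$ spans $\mathbb P(U_F^\perp)$. ∎

## 5. The image of $h$ lies in $D(v)$

**Proposition 3.** *For every $F\in M$, the form $v|_{U_F^\perp}$ is decomposable.*

*Proof.* The condition is closed, so by (D) we may assume that $F$ is very stable. Put $W=U_F^\perp$ and $\omega=v|_W$.

Let $x\in Z$, and let $S\cong P_{-x}$ be the corresponding line subbundle of $F$. Choose $e$ spanning $S(c)|_c$. Then $F_e\supset S(c)$. For $y\in\Theta+x$, the bundle $S(c)\otimes P_y=P_{y-x}(c)$ has a nonzero section. By (2),
$$0\neq\sigma(e)\in U_F\cap A_x.$$
So the image of $A_x$ in $V/U_F=W^*$ has dimension at most 3. By (1), $\iota_x\omega$ lies in the second exterior power of this image. Hence
$$\iota_x\omega\wedge\iota_x\omega=0\qquad\text{for all }x\in Z.\tag{6}$$

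Suppose that $\omega$ is not decomposable. By the classical list of trivectors in six variables [Gu], there is a basis $\alpha_1,\dots,\alpha_6$ of $W^*$ in which $\omega$ is
$$\alpha_{123}+\alpha_{145}+\varepsilon\,\alpha_{246}\quad(\varepsilon=0\text{ or }1),\qquad\text{or}\qquad\alpha_{123}+\alpha_{456}.$$
Here $\alpha_{ijk}=\alpha_i\wedge\alpha_j\wedge\alpha_k$. Write $x_i=\alpha_i(x)$.

In the first case, the coefficient of $\alpha_2\wedge\alpha_3\wedge\alpha_4\wedge\alpha_5$ in $\iota_x\omega\wedge\iota_x\omega$ is $2x_1^2$. By (6), $Z$ lies in the hyperplane $x_1=0$. This contradicts Proposition 2(a).

In the second case, (6) reads $\iota_x\alpha_{123}\wedge\iota_x\alpha_{456}=0$. So $Z$ lies in the union of the two planes
$$x_1=x_2=x_3=0\qquad\text{and}\qquad x_4=x_5=x_6=0.$$
One of them, say $\Pi$, contains at least five of the nine points. But $\Pi\cap J\subset Z$ is finite, and by (A2) it is the base locus of a linear system of conics in $\Pi$. Two general members of this system have no common component. By Bézout's theorem, $\Pi\cap J$ has at most four points, a contradiction. ∎

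## 6. $D(v)$ is smooth and connected

**Proposition 4.** *The scheme $D(v)$ is connected for every $v$. It is smooth of dimension 8 for general $v$.*

*Proof.* Let $v$ vary, and consider
$$\mathcal D=\{(v,U):U\in D(v)\}\xrightarrow{\ f\ }\wedge^3V.$$
Over $G(3,V)$, the space $\mathcal D$ is a locally trivial fibration. Its fibre is the product of $\mathbb C^{64}$ with the 10-dimensional cone over $G(3,6)$. So $\mathcal D$ is irreducible and normal of dimension $18+74=92$.

Write $W=U^\perp$ and $\omega=v|_W$. The singular locus of $\mathcal D$ is $\{\omega=0\}$, which has dimension 82. Let $\Sigma\subset\mathcal D$ be the locus where $f$ is not smooth.

*Step 1: $\Sigma$ has codimension at least 4.* Fix $W$, a complement $W'$ of $W$ in $V^*$, and a decomposable form $\omega\neq0$. Let $T\subset W$ be its three-dimensional kernel. The conormal space at $\omega$ to the cone of decomposable forms is
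$$N=\wedge^2T\wedge W\subset\wedge^3W,\qquad\dim N=10.$$

Move $W$ in the direction $\alpha\otimes w'\in W^*\otimes W'$. The derivative of the restricted form, evaluated on $\xi\in\wedge^3W$, is $v(\iota_\alpha\xi\wedge w')$. Hence $(v,U)\in\Sigma$ exactly when some nonzero $\xi\in N$ satisfies
$$v(\iota_\alpha\xi\wedge w')=0\qquad\text{for all }\alpha\in W^*,\ w'\in W'.\tag{7}$$

With $\omega$ fixed, the restriction of $v$ to $\wedge^2W\otimes W'$ is arbitrary. So for fixed $\xi$, (7) imposes $3r$ independent linear conditions on $v$, where $r=\dim\{\iota_\alpha\xi:\alpha\in W^*\}$. There are two cases.

- If $\xi$ is decomposable, then $r=3$. These points of $\mathbb P(N)$ are the three-dimensional subspaces of $W$ meeting $T$ in dimension at least 2. They form a family of dimension 5.
- Otherwise $r\ge5$, and $\xi$ moves in $\mathbb P(N)=\mathbb P^9$.

The codimension is therefore at least $\min(9-5,\,15-9)=4$.

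In particular, the proper map $f$ is dominant, hence surjective. A general fibre misses the singular locus of $\mathcal D$, since $82<84$. By generic smoothness, it is smooth of dimension 8.

*Step 2: the fibres are connected.* Let
$$\mathcal D\xrightarrow{\ g\ }Y\xrightarrow{\ p\ }\wedge^3V$$
be the Stein factorization, so that $Y$ is normal and irreducible. Through any point $a\notin\Sigma$ there is a local analytic section of $f$. It gives a local section of $p$ through $g(a)$. Since the normal variety $Y$ is locally irreducible, $p$ is étale at $g(a)$.

Suppose that $p$ is not étale everywhere. By purity of the branch locus, it is ramified along a divisor of $Y$. This divisor is Cartier at its general points, so its preimage contains a divisor of $\mathcal D$. But that preimage lies in $\Sigma$, contradicting Step 1.

So $p$ is a connected finite étale cover of a complex vector space, and hence an isomorphism. ∎

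## 7. Proof of the theorem for general $v$

By Propositions 3 and 4, $h:M\to D(v)$ is a morphism between smooth irreducible projective eightfolds. By Proposition 2(b) and (D), it is injective on a dense open set, so it is birational.

Since $\operatorname{Pic}M=\mathbb Z$ and $h$ is not constant, $h^*\mathcal O(1)$ is ample. So $h$ is finite. A finite birational morphism onto a normal variety is an isomorphism. Therefore
$$D(v)\cong M\cong\mathrm{SU}_C(3,\mathcal O_C(c)).\qquad∎$$

## 8. Extension to every stable trivector

Apart from stability, we used the generality of $v$ only to know that $D(v)$ is smooth of dimension 8. So the following lemma completes the proof of the theorem.

**Lemma 5.** *If $(v,U)\in\Sigma$, then $v$ is not stable.*

*Proof.* We apply the Hilbert–Mumford criterion. It suffices to assign integer weights to a basis of $V^*$, not all zero and with sum zero, so that $v$ vanishes on every triple of negative total weight.

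If $\omega=0$, give weight $-1$ to $W$ and weight $2$ to $W'$.

Otherwise take $\xi$ as in (7). Since $\iota_\alpha\xi\in T\wedge W$, equation (7) also holds for $w'\in W$, and hence for all $w'\in V^*$. Write
$$\xi=t_2\wedge t_3\wedge w_1+t_3\wedge t_1\wedge w_2+t_1\wedge t_2\wedge w_3,$$
where $t_1,t_2,t_3$ is a basis of $T$ and $w_i\in W$. Let $k$ be the dimension of the span of the $w_i$ in $W/T$.

*Case $k\neq2$.* If $k=3$, put $Q=T$. If $k\le1$, then $\xi$ is a trivector in at most four variables, so it spans $\wedge^3Q$ for some three-dimensional $Q\subset W$. In both cases (7) gives $v(Q,Q,\cdot)=0$. Give weight $-2$ to $Q$ and weight $1$ to a complement.

*Case $k=2$.* After changing the basis of $T$ we may assume $w_3\in T$. After changing $w_1$ we may assume $w_3=0$. Put $Q=\langle t_1,t_2,t_3,w_1,w_2\rangle$. Then (7) gives $v(t_3,Q,\cdot)=0$. Also $v|_Q=0$, because $\dim Q/T=2$. Give weight $-4$ to $t_3$, weight $-1$ to $t_1,t_2,w_1,w_2$, and weight $2$ to a complement of $Q$. ∎
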